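\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tr}{\widetilde{r}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The optimal extrapolation bound]{The optimal bound for extrapolation in quasi-Banach function spaces}
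\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let an operator have norm at most $\phi([w]_p)$ on $L^p_w(\R^d)$ for every Muckenhoupt weight $w$. Nieraeth's extrapolation theorem bounds its norm on a Banach function space $X$ by $2\phi(2AB)$, where $A=\|M\|_{X\to X}^{1/p'}$ and $B=\|M\|_{X'\to X'}^{1/p}$. We improve this to $C\min(A,B)\,\phi(C\max(A,B))$, and we determine the optimal bound, up to constants, for every increasing $\phi$. The improvement holds in the limited range, off-diagonal and quasi-Banach setting, and it has an intrinsic version that requires no concavity. It rests on a quantitative theorem on inserting a Muckenhoupt weight between two weights. That theorem also shows that every $A_p$ bound implies a mixed $A_p$--$A_\infty$ bound.
\end{abstract}
\maketitle

\section{Introduction}
Rubio de Francia's extrapolation theorem \cite{Ru84} turns weighted estimates at one exponent into estimates in many other spaces. Let $1<p<\infty$ and write $\|f\|_{L^p_w}:=\|fw\|_{L^p(\R^d)}$ and $\av{f}_{p,Q}:=|Q|^{-1/p}\|f\ind_Q\|_{L^p}$. Suppose that $\|T\|_{L^p_w\to L^p_w}\le\phi([w]_p)$ for an increasing function $\phi$ whenever
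\[
[w]_p:=\sup_Q\,\av{w}_{p,Q}\av{w^{-1}}_{p',Q}<\infty,
\]
where $Q$ runs over the cubes in $\R^d$. If the Hardy--Littlewood maximal operator $M$ is bounded on a Banach function space $X$ and on its K\"othe dual $X'$, then by \cite{Ni23}
\begin{equation}\label{eq:old}
\|T\|_{X\to X}\le 2\phi(2AB),\qquad A:=\|M\|_{X\to X}^{1/p'},\quad B:=\|M\|_{X'\to X'}^{1/p}.
\end{equation}

The aim of this work is to find the true dependence on $A$ and $B$. It turns out that only the larger of the two factors has to stay inside $\phi$. For example, let $p=2$ and $\phi(t)=t^\gamma$ with $\gamma\ge1$, and let both norms of $M$ be at most $a$. Then \eqref{eq:old} gives a bound of order $a^\gamma$. We obtain $a^{(\gamma+1)/2}$, and this order is attained by linear operators.

\bigskip

We work in the limited range and off-diagonal setting of \cite[Theorem~A]{Ni23}. Let $0<r_1<p_1<s_1\le\infty$ and $\alpha\ge-\frac1{p_1}$, and define $r_2,p_2,s_2,\mu,\nu$ by
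\begin{equation}\label{eq:exp}
\frac1{r_2}-\frac1{r_1}=\frac1{p_2}-\frac1{p_1}=\frac1{s_2}-\frac1{s_1}=\alpha,\qquad
\frac1\mu=\frac1{p_1}-\frac1{s_1},\qquad \frac1\nu=\frac1{r_1}-\frac1{p_1}.
\end{equation}
The number $\frac1{s_2}$ may be negative. The weight constant called $[w]_{\vec p,(\vec r,\vec s)}$ in \cite{Ni23} is
\[
[w]_{\mu,\nu}:=\sup_Q\,\av{w}_{\mu,Q}\av{w^{-1}}_{\nu,Q}.
\]
We consider an arbitrary map $T$, defined on the union of the spaces $L^{p_1}_w$ with $[w]_{\mu,\nu}<\infty$, such that for an increasing $\phi:[0,\infty)\to[0,\infty)$ and all such $w$,
\begin{equation}\label{eq:T}
\|Tf\|_{L^{p_2}_w}\le\phi([w]_{\mu,\nu})\|f\|_{L^{p_1}_w},\qquad f\in L^{p_1}_w.
\end{equation}
For $A,B\ge1$ and $c>0$ we put
\[
\Gamma_{\phi,c}(A,B):=\inf_{L\ge\max(A,B)}\ \max\Big(1,\frac{AB}{L}\Big)\phi(cL).
\]
Our main result is the following. The rescaled spaces $X_{r,s}$ are recalled in Section~\ref{sec:prelim}.

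\begin{TheoremLetter}\label{thm:A}
Assume \eqref{eq:exp} and \eqref{eq:T}. Let $X$ and $Y$ be quasi-Banach function spaces over $\R^d$, where $X$ is $r_1$-convex and $s_1$-concave, $Y$ is $r_2$-convex and $s_2$-concave, and $Z:=X_{r_1,s_1}=Y_{r_2,s_2}$. Suppose that
\[
A:=\|M\|_{Z\to Z}^{1/\nu}<\infty,\qquad B:=\|M\|_{Z'\to Z'}^{1/\mu}<\infty.
\]
Then $T$ is defined on $X$ and
\[
\|T\|_{X\to Y}\le C\,\Gamma_{\phi,C}(A,B)\le C\min(A,B)\,\phi\big(C\max(A,B)\big),
\]
where $C$ depends only on $d$, $\mu$ and $\nu$.
\end{TheoremLetter}

The hypotheses are those of \cite[Theorem~A]{Ni23}, and up to constants the bound there is the choice $L=AB$. We have left out the endpoints $p_1=r_1$ and $p_1=s_1$ because one of $A$, $B$ then equals $1$, and the two bounds agree. If $\phi(t)/t$ is increasing, the best choice is $L=\max(A,B)$.

The second result shows that Theorem~\ref{thm:A} cannot be improved, whatever the relative size of the two norms of $M$.

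\begin{TheoremLetter}\label{thm:B}
Assume \eqref{eq:exp} with $\frac1{s_2}\ge0$, and let $\phi$ be any increasing function. If $\alpha<0$, assume also that $\phi(t)/t$ is increasing. For all $a,b\ge2$ there are $X$, $Y$ and $T$ as in Theorem~\ref{thm:A} with
\[
\|M\|_{Z\to Z}\le Ca,\qquad \|M\|_{Z'\to Z'}\le Cb,\qquad
\|T\|_{X\to Y}\ge c\,\Gamma_{\phi,c}(a^{1/\nu},b^{1/\mu}).
\]
Here $c,C>0$ depend only on $d$ and the exponents, and $X,Y$ do not depend on $\phi$.
\end{TheoremLetter}

The map in Theorem~\ref{thm:B} is not linear. Linear examples for power functions $\phi$ are given in Proposition~\ref{prop:linear}. We make no claim of optimality when $\frac1{s_2}<0$.

\bigskip

Theorem~\ref{thm:A} is optimal over the class of all spaces, but for a particular space the product $AB$ may be too large. It also keeps the convexity and concavity assumptions. Our third result deals with both points. Let $p_1,\mu,\nu\in(0,\infty)$ and $0<q<p_2\le\infty$ now be arbitrary, and set
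\begin{equation}\label{eq:exp2}
\frac1{\tp}:=\frac1q-\frac1{p_2},\qquad \frac1{q_0}:=\frac1{p_1}+\frac1{\tp},\qquad
\frac1r:=\frac1{p_1}+\frac1\nu,\qquad \frac1{\tr}:=\frac1{\tp}+\frac1\mu.
\end{equation}
For quasi-Banach function spaces $X$ and $W$, let $\Lambda$ be the least constant such that
\[
\Big(\sum_j|Q_j|\av{f_j}_{r,Q_j}^{q_0}\av{g_j}_{\tr,Q_j}^{q_0}\Big)^{\frac1{q_0}}
\le\Lambda\,\Big\|\Big(\sum_j|f_j|^{p_1}\Big)^{\frac1{p_1}}\Big\|_X\Big\|\Big(\sum_j|g_j|^{\tp}\Big)^{\frac1{\tp}}\Big\|_W
\]
for all finite sequences of cubes $Q_j$ and functions $f_j\in X$, $g_j\in W$. We will assume that
\begin{equation}\label{eq:XW}
\begin{gathered}
\|fg\|_{L^{q_0}}\le\|f\|_X\|g\|_W\quad\text{for all $f\in X$, $g\in W$},\\
A:=\|M\|_{X^r\to X^r}^{1/\nu}<\infty,\qquad B:=\|M\|_{W^{\tr}\to W^{\tr}}^{1/\mu}<\infty.
\end{gathered}
\end{equation}

\begin{TheoremLetter}\label{thm:C}
Assume \eqref{eq:T} and \eqref{eq:exp2}. Let $X$ and $Y$ be quasi-Banach function spaces over $\R^d$, let $Y$ be $q$-convex, and suppose that \eqref{eq:XW} holds with $W:=[(Y^q)']^{1/q}$. Then $\Lambda<\infty$, the map $T$ is defined on $X$, and
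\[
\|T\|_{X\to Y}\le C\max\Big(1,\frac{\Lambda}{L}\Big)\phi(CL)\qquad\text{for all }L\ge\max(A,B).
\]
Here $C$ depends only on $d$, the exponents and the quasi-triangle constant of $X$.
\end{TheoremLetter}

Theorem~\ref{thm:C} contains Theorem~\ref{thm:A}, see Remark~\ref{rem:contains}. By the \emph{Banach case} we mean that $X=Y$ is a Banach function space, $q=1$, and \eqref{eq:exp} holds with $\alpha=0$ and exponents $1\le r<p<s\le\infty$. Then \eqref{eq:XW} says only that $M$ is bounded on $X^r$ and on $(X')^{s'}$. In this case we show that
\begin{equation}\label{eq:chain}
\max(A,B)\lesssim\Lambda\lesssim\|M_{r,s'}\|_{X\times X'\to L^1},
\end{equation}
where $M_{r,\tr}(f,g):=\sup_Q\av{f}_{r,Q}\av{g}_{\tr,Q}\ind_Q$. We also show that for $\phi(t)=t$ the bound in Theorem~\ref{thm:C} is sharp on \emph{every} such space $X$.

\bigskip

The main new tool is the following theorem on weights.

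\begin{TheoremLetter}\label{thm:D}
Let $\mu,\nu\in(0,\infty)$, $\rho,\tau\in(1,\infty)$ and $L\ge\max\big((\rho')^{1/\nu},(\tau')^{1/\mu}\big)$. Let $u$ and $\sigma$ be weights such that $u\sigma\le1$ and
\[
\av{u}_{\mu\tau,Q}\av{\sigma}_{\nu\rho,Q}\le L\qquad\text{for all cubes $Q$.}
\]
Then there is a weight $w$ with $u\le w\le\sigma^{-1}$ and $[w]_{\mu,\nu}\le C_{d,\mu,\nu}L$.
\end{TheoremLetter}

That a power bump condition allows one to insert a Muckenhoupt weight is a theorem of Neugebauer \cite{Ne83}, which is related to the distance formula of Garnett and Jones \cite{GJ78}. The point of Theorem~\ref{thm:D} is that $(\rho')^{1/\nu}$ and $(\tau')^{1/\mu}$ enter through their maximum and not through their product.

One consequence concerns Lebesgue spaces alone. In the classical notation, and with $[\,\cdot\,]_{FW}$ the Fujii--Wilson $A_\infty$ constant, \emph{any} map with $\|T\|_{L^2(\omega)\to L^2(\omega)}\le[\omega]_{A_2}^\gamma$ for all $\omega\in A_2$ satisfies
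\begin{equation}\label{eq:mixed}
\|T\|_{L^2(\omega)\to L^2(\omega)}\lesssim[\omega]_{A_2}^{\frac12}\big([\omega]_{FW}+[\omega^{-1}]_{FW}\big)^{\gamma-\frac12},
\end{equation}
see Corollary~\ref{cor:mixed}. For Calder\'on--Zygmund operators ($\gamma=1$) and their commutators ($\gamma=2$), these are estimates of Hyt\"onen and P\'erez \cite{HP13}. They are therefore formal consequences of the pure $A_2$ bounds.

\bigskip

Let us compare our results with earlier work. The bound \eqref{eq:old} appears, with a larger constant and for a narrower class of spaces, in the work of Cao, Mar\'in and Martell \cite{CMM22}. Its limited range and off-diagonal form is due to Nieraeth, who raised the problem of sharp bounds in terms of the norms of $M$ in \cite[Section~4.4]{Ni23}.

Recently, Cao \cite{Ca26} proved a multilinear extrapolation theorem for Banach function spaces without convexity or concavity assumptions. In the Banach case above it gives $\|T\|_{X\to X}\le8\phi(C\|M_{r,s'}\|_{X\times X'\to L^1})$, so in that case the qualitative content of Theorem~\ref{thm:C} is due to Cao. By \eqref{eq:chain}, this bound is one admissible choice of $L$ in Theorem~\ref{thm:C}. For $r=1$ and $s=\infty$ it does not improve on \eqref{eq:old}, since $\|M_{1,1}\|_{X\times X'\to L^1}\gtrsim AB$ by \cite[Proposition~6.1]{Ni23}.

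Lerner \cite{Le26} showed that boundedness of $M$ passes from an $s$-concave Banach function space, $s<\infty$, to its K\"othe dual. Thus $B<\infty$ is automatic in Theorem~\ref{thm:A} if $Z$ is such a space.

Vector-valued bounds for averaging operators, of which $\Lambda$ is a variant, were studied by Nieraeth \cite{Ni24}, building on work of Rutsky and of Kalton, Lorist and Weis. The idea of producing weights from vector-valued inequalities by a minimax argument goes back to Maurey and Rubio de Francia, see \cite[Chapter~VI]{GR85}.

\bigskip

The sections below have the following content.
\begin{itemize}
\item Section~\ref{sec:prelim} collects the facts on function spaces and weights that we use.
\item Section~\ref{sec:insert} proves Theorem~\ref{thm:D} and the mixed $A_p$--$A_\infty$ bounds.
\item Section~\ref{sec:abstract} proves two extrapolation theorems in dual form and deduces Theorems~\ref{thm:A} and~\ref{thm:C}.
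\item Section~\ref{sec:sharp} proves Theorem~\ref{thm:B} and shows that our improvement is false for general bases of sets.
\end{itemize}

\subsection*{Notation}
All spaces are over $\R^d$, and $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^d)}$. A weight is a measurable function $F$ with $0<F<\infty$ a.e., and $F(E):=\int_EF$. Increasing means non-decreasing. Throughout,
\[
\beta:=\frac1\mu+\frac1\nu,
\]
so that $\beta=\frac1{r_j}-\frac1{s_j}$ under \eqref{eq:exp}. The constants implied by $\lesssim$ and $\eqsim$ may depend on $d$, the exponents in \eqref{eq:exp} and \eqref{eq:exp2}, the power $\gamma$, and quasi-triangle constants. They never depend on $\rho$, $\tau$, $L$, $\phi$ or on norms of $M$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Quasi-Banach function spaces}
We follow \cite[Section~2.1]{Ni23}. A quasi-Banach function space is a quasi-normed space $X$ of measurable functions which has the ideal property and the Fatou property and contains a weight. Its quasi-triangle constant is denoted by $K_X$. If the quasi-norm is a norm, then $X$ is a Banach function space. In that case so is $X'$, with $\|g\|_{X'}:=\sup_{\|f\|_X=1}\|fg\|_1$, and $X''=X$. Equalities of spaces include equality of the norms.

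For $t>0$ we set $\|f\|_{X^t}:=\||f|^{1/t}\|_X^t$. The product $X_1\cdot X_2$ has the quasi-norm $\inf\{\|f_1\|_{X_1}\|f_2\|_{X_2}:|f|\le f_1f_2\}$. The space $X$ is $r$-convex if $X^r$ is a Banach function space. If $\frac1s<\frac1r$, such a space is $s$-concave if $[(X^r)']^{1/(1-r/s)}$ is a Banach function space, and $X_{r,s}$ is the K\"othe dual of the latter.

Let $X$ be $r$-convex and $s$-concave with $\frac1r-\frac1s=\beta$, and let $Z=X_{r,s}$. Then $(X^r)'=(Z')^{r\beta}$, and hence
\begin{equation}\label{eq:norming}
\|f\|_X=\sup_{\|g\|_{Z'}=1}\big\|f|g|^\beta\big\|_r.
\end{equation}
If $\frac1s\ge0$, then by \cite[Corollary~2.12]{Ni23} we have $X=Z^\beta\cdot L^s$, and every $f\in X$ factors as
\begin{equation}\label{eq:factor}
|f|=\|f\|_X\,h^\beta\kappa^{1/s},\qquad h,\kappa\ge0,\quad\|h\|_Z=\|\kappa\|_1=1,
\end{equation}
where $\kappa^{1/\infty}:=1$. Conversely, let $Z$ be any Banach function space and put $X:=Z^\beta\cdot L^s$. By Lozanovskii's duality theorem \cite{Lo69}, $X^r=Z^{r\beta}\cdot(L^1)^{1-r\beta}$ is a Banach function space with K\"othe dual $(Z')^{r\beta}$. So $X$ is $r$-convex and $s$-concave, and $X_{r,s}=Z$.

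\subsection{Weights and the maximal operator}
The Fujii--Wilson constant of a locally integrable weight $F$ is $[F]_{FW}:=\sup_QF(Q)^{-1}\int_QM(F\ind_Q)$. By the sharp reverse H\"older inequality \cite[Theorem~2.3]{HP13}, there is a constant $c_d\ge2$ such that for all cubes $Q$,
\begin{equation}\label{eq:RH}
\av{F}_{\rho,Q}\le2\av{F}_{1,Q}\qquad\text{if }\rho'\ge c_d[F]_{FW}.
\end{equation}
We use the Rubio de Francia algorithm in the following form.

\begin{lemma}\label{lem:RdF}
Let $X$ be a quasi-Banach function space with $a:=\|M\|_{X\to X}<\infty$, and let $\rho':=2c_dK_Xa$. If $\|h\|_X=1$, then there is a weight $F\ge|h|$ with
\[
\|F\|_X\le2K_X,\qquad MF\le2K_XaF,\qquad\av{F}_{\rho,Q}\le2\av{F}_{1,Q}\quad\text{for all cubes $Q$.}
\]
\end{lemma}
\begin{proof}
The function $F:=\sum_{k\ge0}(2K_Xa)^{-k}M^k|h|$ is positive and has the first two properties. The second one gives $[F]_{FW}\le2K_Xa$, so \eqref{eq:RH} gives the third.
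\end{proof}

We also need the three lattice theorem \cite{LN19}: there are $3^d$ dyadic lattices such that every cube $Q$ is contained in a cube $R$ from one of them with $|R|\lesssim|Q|$.

\section{Inserting a Muckenhoupt weight}\label{sec:insert}
The weight in Theorem~\ref{thm:D} is built by passing from large scales to small ones. At each scale there is an interval of acceptable values, and we change the current value only when this interval forces us to. This rule is known as the two-sided Skorokhod map. Formula \eqref{eq:ck} below is a discrete version of the explicit formulas in \cite{KLRS07}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Note that $L\ge1$. Let $Q(x,t)$ be the cube with center $x$ and side length $2t$, and let $N:=d\beta$. For $k\in\Z$ define the positive lower semicontinuous functions
\[
U_k(x):=\sup_{t\ge2^{-k}}(2^kt)^{-N}\av{u}_{\mu\tau,Q(x,t)},\qquad
V_k(x):=\sup_{t\ge2^{-k}}(2^kt)^{-N}\av{\sigma}_{\nu\rho,Q(x,t)}.
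\]

\emph{Step 1: three properties of $U_k$ and $V_k$.}
If $2^{-k}\le t_1\le t_2$, then $\av{u}_{\mu\tau,Q(x,t_1)}\le(2^kt_2)^N\av{u}_{\mu\tau,Q(x,t_2)}$, and the same holds for $\sigma$. In a product of two terms from the suprema, we use this to enlarge the smaller cube to the larger one. The hypothesis then gives
\begin{equation}\label{eq:UV}
U_kV_k\le L.
\end{equation}
In particular, $U_k$ and $V_k$ are finite.

Fix $x$ and $k$, and let $P:=Q(x,2^{-k})$. If $y\in P$ and $t\ge2^{-k}$, then $Q(x,t)\subseteq Q(y,2t)$ and $Q(y,t)\subseteq Q(x,2t)$. Therefore
\begin{equation}\label{eq:harnack}
4^{-N}\le\frac{U_j(y)}{U_j(x)}\le4^N,\qquad 4^{-N}\le\frac{V_j(y)}{V_j(x)}\le4^N\qquad(y\in P,\ j\le k).
\end{equation}

For $y\in P$ and $j\ge k$, we separate the cases $t\ge2^{-k}$ and $t<2^{-k}$ to find
\[
U_j(y)\le U_k(y)+M(u^{\mu\tau}\ind_{2P})(y)^{\frac1{\mu\tau}}.
\]
By the weak type $(1,1)$ bound for $M$ and Kolmogorov's inequality,
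\[
\frac1{|P|}\int_PM(u^{\mu\tau}\ind_{2P})^{\frac1\tau}\le\tau'\Big(\frac{3^d}{|P|}\int_{2P}u^{\mu\tau}\Big)^{\frac1\tau}\lesssim L^\mu U_k(x)^\mu.
\]
The same argument applies to $V_j$. Together with \eqref{eq:harnack}, this yields
\begin{equation}\label{eq:growth}
\Big\langle\sup_{j\ge k}\frac{U_j}{L}\Big\rangle_{\mu,P}\lesssim U_k(x),\qquad
\Big\langle\sup_{j\ge k}\frac{V_j}{L}\Big\rangle_{\nu,P}\lesssim V_k(x).
\end{equation}

\emph{Step 2: the construction.} Define
\begin{equation}\label{eq:ck}
c_k:=\sup_{j\le k}\ \min\Big(\frac{U_j}{L},\frac{L}{V_j},\frac{L}{V_{j+1}},\ldots,\frac{L}{V_k}\Big).
\end{equation}
Splitting off the term $j=k$ shows that $c_k=\min\big(\max(c_{k-1},U_k/L),L/V_k\big)$. By \eqref{eq:UV} we have $U_k/L\le L/V_k$. So $c_k$ is the point of $[U_k/L,L/V_k]$ closest to $c_{k-1}$, and consequently
\begin{equation}\label{eq:play}
\frac{U_k}{L}\le c_k\le\frac L{V_k},\qquad c_k\le\max\Big(c_{k-1},\frac{U_k}L\Big),\qquad
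\frac1{c_k}\le\max\Big(\frac1{c_{k-1}},\frac{V_k}L\Big).
\end{equation}
Let $c_\infty:=\limsup_{k\to\infty}c_k$ and
\[
w:=\min\big(\max(c_\infty,u),\sigma^{-1}\big).
\]
Since $u\sigma\le1$, we have $u\le w\le\sigma^{-1}$. Iterating \eqref{eq:play} gives, for every $k\in\Z$,
\begin{equation}\label{eq:wbounds}
w\le c_k+\sup_{j\ge k}\frac{U_j}L+u,\qquad w^{-1}\le\frac1{c_k}+\sup_{j\ge k}\frac{V_j}L+\sigma.
\end{equation}

\emph{Step 3: the weight constant.} Let $P=Q(x,2^{-k})$. Only indices $j\le k$ occur in \eqref{eq:ck}, so \eqref{eq:harnack} gives $4^{-N}c_k(x)\le c_k\le4^Nc_k(x)$ on $P$. We also have $\av{u}_{\mu,P}\le U_k(x)$ and $\av{\sigma}_{\nu,P}\le V_k(x)$. By \eqref{eq:wbounds} and \eqref{eq:growth},
\[
\av{w}_{\mu,P}\av{w^{-1}}_{\nu,P}\lesssim\big(c_k(x)+U_k(x)\big)\Big(\frac1{c_k(x)}+V_k(x)\Big)\le1+3L.
\]
In the last step we used that $c_kV_k$, $U_k/c_k$ and $U_kV_k$ are all at most $L$. Every cube $Q$ lies in such a cube $P$ with $|P|\le2^d|Q|$, so $[w]_{\mu,\nu}\lesssim L$.
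\end{proof}

\begin{corollary}\label{cor:renorm}
Let $\mu,\nu,\rho,\tau,L$ be as in Theorem~\ref{thm:D}, and let $v$ be a weight with $\av{v}_{\mu\tau,Q}\av{v^{-1}}_{\nu\rho,Q}\le D$ for all cubes $Q$. Then there is a weight $w$ with
\[
v\le w\le\max(1,D/L)\,v,\qquad[w]_{\mu,\nu}\lesssim L.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:D} with $u=v$ and $\sigma=\min(1,L/D)v^{-1}$.
\end{proof}

\begin{corollary}\label{cor:mixed}
Assume \eqref{eq:T}. If $[v]_{\mu,\nu}<\infty$ and $L\ge\max\big([v^\mu]_{FW}^{1/\mu},[v^{-\nu}]_{FW}^{1/\nu}\big)$, then
\[
\|T\|_{L^{p_1}_v\to L^{p_2}_v}\le C\max\Big(1,\frac{[v]_{\mu,\nu}}L\Big)\phi(CL),\qquad C=C_{d,\mu,\nu}.
\]
\end{corollary}
\begin{proof}
Let $\tau':=c_d[v^\mu]_{FW}$ and $\rho':=c_d[v^{-\nu}]_{FW}$. By \eqref{eq:RH}, Corollary~\ref{cor:renorm} applies with $D=2^\beta[v]_{\mu,\nu}$ and with $c_d^\beta L$ in place of $L$. Now use \eqref{eq:T} for the resulting weight $w$.
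\end{proof}

Taking $p_1=p_2=\mu=\nu=2$ and $v=\omega^{1/2}$, and recalling that $[\omega^{\pm1}]_{FW}\lesssim[\omega]_{A_2}$ \cite{HP13}, we obtain \eqref{eq:mixed}.

\section{Abstract extrapolation}\label{sec:abstract}
As in \cite{Ni23}, we first prove statements in dual form. They do not mention $T$, so they apply equally well to pairs of functions.

\subsection{Convex and concave spaces}
\begin{theorem}\label{thm:dualA}
Let $Z$ be a Banach function space for which $A:=\|M\|_{Z\to Z}^{1/\nu}$ and $B:=\|M\|_{Z'\to Z'}^{1/\mu}$ are finite, and let $L\ge\max(A,B)$. If $\|h\|_Z=\|g\|_{Z'}=1$, then there is a weight $w$ with
\[
[w]_{\mu,\nu}\lesssim L,\qquad\big\||h|^\beta w\big\|_\mu\big\||g|^\beta w^{-1}\big\|_\nu\lesssim\max\Big(1,\frac{AB}L\Big).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:RdF} gives weights $F\ge|h|$ in $Z$ and $G\ge|g|$ in $Z'$, with reverse H\"older exponents $\rho$ and $\tau$ given by $\rho'=2c_dA^\nu$ and $\tau'=2c_dB^\mu$. Put $v:=G^{1/\mu}F^{-1/\nu}$. Then
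\begin{equation}\label{eq:v}
|h|^\beta v\le(FG)^{1/\mu},\qquad|g|^\beta v^{-1}\le(FG)^{1/\nu},\qquad\|FG\|_1\le4.
\end{equation}
Moreover, for every cube $Q$,
\begin{equation}\label{eq:vbump}
\av{v}_{\mu\tau,Q}\av{v^{-1}}_{\nu\rho,Q}\le\Big(\frac{\av{G}_{\tau,Q}}{\essinf_QG}\Big)^{\frac1\mu}\Big(\frac{\av{F}_{\rho,Q}}{\essinf_QF}\Big)^{\frac1\nu}\le4^\beta AB.
\end{equation}
Apply Corollary~\ref{cor:renorm} with $(2c_d)^\beta L$ in place of $L$. It gives a weight with $[w]_{\mu,\nu}\lesssim L$ and $v\le w\le\max(1,AB/L)v$. By \eqref{eq:v}, this weight has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $L\ge\max(A,B)$, $f\in X$ and $\|g\|_{Z'}=1$. Write $|f|=\|f\|_Xh^\beta\kappa^{1/s_1}$ as in \eqref{eq:factor}, and let $w$ be given by Theorem~\ref{thm:dualA}. By H\"older's inequality, $\|fw\|_{p_1}\le\|f\|_X\|h^\beta w\|_\mu<\infty$, so $Tf$ is defined. Since $\frac1{r_2}=\frac1{p_2}+\frac1\nu$, it follows from \eqref{eq:T} that
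\[
\big\|(Tf)|g|^\beta\big\|_{r_2}\le\phi([w]_{\mu,\nu})\|fw\|_{p_1}\big\||g|^\beta w^{-1}\big\|_\nu\le C\max\Big(1,\frac{AB}L\Big)\phi(CL)\|f\|_X.
\]
The result follows from \eqref{eq:norming} for the space $Y$.
\end{proof}

\subsection{General spaces}
\begin{theorem}\label{thm:dualC}
Assume \eqref{eq:exp2}, let $X$ and $W$ satisfy \eqref{eq:XW}, and let $L\ge\max(A,B)$. Then $\Lambda<\infty$. If $\|f\|_X=\|g\|_W=1$, then there is a weight $w$ with
\[
[w]_{\mu,\nu}\lesssim L,\qquad\|fw\|_{p_1}\|gw^{-1}\|_{\tp}\lesssim\max\Big(1,\frac\Lambda L\Big).
\]
\end{theorem}

Replace $X,W,|f|,|g|,w$ by their $q_0$-th powers, and divide $p_1,\tp,\mu,\nu,r,\tr$ by $q_0$. This replaces $A,B,L,\Lambda$ and $[w]_{\mu,\nu}$ by their $q_0$-th powers. For the proof we may therefore assume that $q_0=1$. Writing $p:=p_1\in(1,\infty)$, we then have
\[
\tp=p',\qquad\frac1r=\frac1p+\frac1\nu,\qquad\frac1{\tr}=\frac1{p'}+\frac1\mu.
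\]
We need three lemmas, all stated with this normalization and under \eqref{eq:XW}.

\begin{lemma}\label{lem:finite}
We have $\Lambda\lesssim\|M_{r,\tr}\|_{X\times W\to L^1}\le A^{\nu/r}B^{\mu/\tr}$.
\end{lemma}
\begin{proof}
The second inequality follows from $M_{r,\tr}(f,g)\le M(|f|^r)^{1/r}M(|g|^{\tr})^{1/\tr}$. For the first, the three lattice theorem lets us assume that the cubes $Q_j$ lie in one dyadic lattice. Put $f:=(\sum_j|f_j|^p)^{1/p}$, $g:=(\sum_j|g_j|^{p'})^{1/p'}$ and
\[
\lambda_Q:=\av{f^r}_{1,Q}^{1/\nu}\av{g^{\tr}}_{1,Q}^{1/\mu},\qquad x_j:=\int_{Q_j}|f_j|^pf^{r-p},\qquad y_j:=\int_{Q_j}|g_j|^{p'}g^{\tr-p'},
\]
with $0/0:=0$. H\"older's inequality gives $|Q_j|\av{f_j}_{r,Q_j}\av{g_j}_{\tr,Q_j}\le\lambda_{Q_j}x_j^{1/p}y_j^{1/p'}$.

Select the maximal cubes among the $Q_j$. Inside each selected cube $R$, select the maximal $Q_j$ with $\lambda_{Q_j}>2^\beta\lambda_R$, and repeat. For disjoint cubes $R'\subseteq R$, H\"older's inequality gives $\sum|R'|\lambda_{R'}^{1/\beta}\le|R|\lambda_R^{1/\beta}$. Hence the selected cubes strictly inside $R$ cover at most half of $R$. Grouping each $Q_j$ with the smallest selected cube $R$ containing it, we get
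\begin{align*}
\sum_j\lambda_{Q_j}x_j^{1/p}y_j^{1/p'}&\le2^\beta\sum_R\lambda_R\Big(\int_Rf^r\Big)^{\frac1p}\Big(\int_Rg^{\tr}\Big)^{\frac1{p'}}\\
&=2^\beta\sum_R|R|\av{f}_{r,R}\av{g}_{\tr,R}\le2^{\beta+1}\|M_{r,\tr}(f,g)\|_1.\qedhere
\end{align*}
\end{proof}

Let $F$ be a locally integrable weight and let $\mathcal Q$ be a finite subset of a dyadic lattice. We write $\mathcal C(F,\mathcal Q)$ for the compact convex set of all $x\in[0,\infty)^{\mathcal Q}$ such that $\sum_{Q\subseteq R}x_Q\le F(R)$ for every $R\in\mathcal Q$.

\begin{lemma}\label{lem:carleson}
If $x\in\mathcal C(F,\mathcal Q)$, then there are functions $f_Q\ge0$ with
\[
\Big(\sum_{Q\in\mathcal Q}f_Q^p\Big)^{\frac1p}\le2^{\frac1p}F^{\frac1r},\qquad
\av{f_Q}_{r,Q}\ge2^{-\frac1r}\Big(\frac{x_Q}{|Q|}\Big)^{\frac1p}\av{F}_{1,Q}^{\frac1\nu}.
\]
\end{lemma}
\begin{proof}
Let $\delta_Q:=x_Q/F(Q)$, and let $E_Q$ be the subset of $Q$ on which $\sum_{Q'\subseteq Q}\delta_{Q'}\ind_{Q'}\le2$. By Chebyshev's inequality, $F(E_Q)\ge\frac12F(Q)$. Considering the largest $Q$ for which $E_Q$ contains a given point, we see that $\sum_Q\delta_Q\ind_{E_Q}\le2$. So we can take $f_Q:=\delta_Q^{1/p}F^{1/r}\ind_{E_Q}$.
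\end{proof}

\begin{lemma}\label{lem:minimax}
Let $F,G$ be locally integrable weights with $\|F\|_{X^r}\lesssim1$ and $\|G\|_{W^{\tr}}\lesssim1$. Then there are weights $\Phi,\Psi$ such that $\int F\Phi+\int G\Psi\lesssim\Lambda$ and, for all cubes $Q$,
\[
\lambda_Q:=\av{F}_{1,Q}^{1/\nu}\av{G}_{1,Q}^{1/\mu}\le\big(\essinf_Q\Phi\big)^{\frac1p}\big(\essinf_Q\Psi\big)^{\frac1{p'}}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal Q$ be a finite subset of a dyadic lattice $\mathcal D$. For $c\in(0,\infty)^{\mathcal Q}$, $x\in\mathcal C(F,\mathcal Q)$ and $y\in\mathcal C(G,\mathcal Q)$, put
\[
J(c,x,y):=\sum_{Q\in\mathcal Q}\lambda_Q\Big(\frac1pc_Q^px_Q+\frac1{p'}c_Q^{-p'}y_Q\Big).
\]
Lemma~\ref{lem:carleson} gives functions $f_Q$ for $x$. With $(G,p',\tr,\mu)$ in place of $(F,p,r,\nu)$, it gives functions $g_Q$ for $y$. Hence
\[
\inf_cJ(c,x,y)=\sum_Q\lambda_Qx_Q^{1/p}y_Q^{1/p'}\lesssim\sum_Q|Q|\av{f_Q}_{r,Q}\av{g_Q}_{\tr,Q}\lesssim\Lambda.
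\]
The continuous function $J$ is convex in $c$ and linear in $(x,y)$, and $(x,y)$ ranges over a compact convex set. By the minimax theorem \cite{Si58}, there is a single $c$ with $J(c,x,y)\lesssim\Lambda$ for all $x,y$.

If $D_Q\subseteq Q$ are pairwise disjoint sets, then $(F(D_Q))_Q\in\mathcal C(F,\mathcal Q)$, and likewise for $G$. Choosing for each maximum below the sets on which it is attained, we obtain
\begin{equation}\label{eq:tent}
\int F\max_{Q\in\mathcal Q}\lambda_Qc_Q^p\ind_Q+\int G\max_{Q\in\mathcal Q}\lambda_Qc_Q^{-p'}\ind_Q\lesssim\Lambda.
\end{equation}
Now let $\mathcal Q$ increase to $\mathcal D$. By \eqref{eq:tent}, each $c_Q$ stays in a compact subset of $(0,\infty)$. A diagonal argument gives one family $(c_Q)_{Q\in\mathcal D}$ which satisfies \eqref{eq:tent} for all finite $\mathcal Q\subseteq\mathcal D$. By monotone convergence, the functions
\[
\Phi_{\mathcal D}:=\sup_{Q\in\mathcal D}\lambda_Qc_Q^p\ind_Q,\qquad\Psi_{\mathcal D}:=\sup_{Q\in\mathcal D}\lambda_Qc_Q^{-p'}\ind_Q
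\]
satisfy the conclusion for the cubes in $\mathcal D$. Finally, $\lambda_Q\lesssim\lambda_R$ if $Q\subseteq R$ and $|R|\lesssim|Q|$. So we can take for $\Phi$ and $\Psi$ constant multiples of the sums of $\Phi_{\mathcal D}$ and $\Psi_{\mathcal D}$ over the $3^d$ lattices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dualC}]
We have $\Lambda<\infty$ by Lemma~\ref{lem:finite}. Apply Lemma~\ref{lem:RdF} in $X^r$ and in $W^{\tr}$ to obtain weights $F\ge|f|^r$ and $G\ge|g|^{\tr}$. Their reverse H\"older exponents $\rho$ and $\tau$ satisfy $\rho'\eqsim A^\nu$ and $\tau'\eqsim B^\mu$. Let $\Phi,\Psi$ be as in Lemma~\ref{lem:minimax}. Put $v:=G^{1/(\tr p)}F^{-1/(rp')}$ and
\[
u:=\min\Big(v,\ G^{\frac1\mu}\Big(\frac L\Psi\Big)^{\frac1{p'}}\Big),\qquad
\sigma:=\min\Big(v^{-1},\ F^{\frac1\nu}\Big(\frac L\Phi\Big)^{\frac1p}\Big).
\]
Then $u\sigma\le1$, and for every cube $Q$,
\[
\av{u}_{\mu\tau,Q}\av{\sigma}_{\nu\rho,Q}\le\frac{L\,\av{G}_{\tau,Q}^{1/\mu}\av{F}_{\rho,Q}^{1/\nu}}{(\essinf_Q\Psi)^{1/p'}(\essinf_Q\Phi)^{1/p}}\le2^\beta L.
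\]
Theorem~\ref{thm:D}, applied with a constant multiple of $L$, gives $u\le w\le\sigma^{-1}$ with $[w]_{\mu,\nu}\lesssim L$. From $w\le\sigma^{-1}$ and $w\ge u$, respectively, we get
\[
|fw|^p\le F^{\frac1r}G^{\frac1{\tr}}+\frac{F\Phi}L,\qquad|gw^{-1}|^{p'}\le F^{\frac1r}G^{\frac1{\tr}}+\frac{G\Psi}L.
\]
By \eqref{eq:XW} and Lemma~\ref{lem:minimax}, both right-hand sides have integral $\lesssim1+\Lambda/L$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $0\ne f\in X$ and $\|g\|_W=1$. Apply Theorem~\ref{thm:dualC} to $f/\|f\|_X$ and $g$. Then $f\in L^{p_1}_w$, so $Tf$ is defined, and
\[
\|(Tf)g\|_q\le\|(Tf)w\|_{p_2}\|gw^{-1}\|_{\tp}\le C\max\Big(1,\frac\Lambda L\Big)\phi(CL)\|f\|_X.
\]
Since $(Y^q)''=Y^q$, the supremum of the left-hand side over $g$ is $\|Tf\|_Y$.
\end{proof}

\subsection{The constant \texorpdfstring{$\Lambda$}{Lambda}}
Together with Lemma~\ref{lem:finite}, the next result proves \eqref{eq:chain} and the sharpness claim that follows it.

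\begin{proposition}\label{prop:Lambda}
In the Banach case of Theorem~\ref{thm:C} we have $\max(A,B)\lesssim\Lambda$. Moreover, $\Lambda\eqsim\sup_T\|T\|_{X\to X}$, where $T$ runs over the sublinear operators that satisfy \eqref{eq:T} with $\phi(t)=t$.
\end{proposition}
\begin{proof}
Here $W=X'$, $\tr=s'$ and $q_0=1$. Let $a:=A^\nu$ and $\|f\|_X=\|g\|_{X'}=1$, and take $F\ge|f|^r$ from Lemma~\ref{lem:RdF}. Let $\mathcal Q$ be a finite subset of a dyadic lattice. Stopping whenever the average of $F$ doubles, we find $\mathcal S\subseteq\mathcal Q$ and disjoint sets $D_Q\subseteq Q$ with $|D_Q|\ge\frac12|Q|$ such that
\[
\max_{Q\in\mathcal Q}\av{f}_{r,Q}\ind_Q\le\sum_{Q\in\mathcal S}(2\av{F}_{1,Q})^{\frac1r}\ind_{D_Q}.
\]
For $R\in\mathcal S$ we have $\sum_{Q\in\mathcal S,\,Q\subseteq R}F(Q)\le2\int_RMF\le CaF(R)$. So Lemma~\ref{lem:carleson} applies to $x_Q=F(Q)/(Ca)$, and gives $f_Q$ with $\av{F}_{1,Q}^{1/r}\lesssim a^{1/p}\av{f_Q}_{r,Q}$. With $g_Q:=g\ind_{D_Q}$,
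\[
\int|g|\max_{Q\in\mathcal Q}\av{f}_{r,Q}\ind_Q\lesssim a^{\frac1p}\sum_{Q\in\mathcal S}|Q|\av{f_Q}_{r,Q}\av{g_Q}_{s',Q}\lesssim a^{\frac1p}\Lambda.
\]
By monotone convergence and the three lattice theorem, $a^{1/r}\lesssim a^{1/p}\Lambda$. This means that $A\lesssim\Lambda$. Exchanging the roles of $X$ and $X'$ gives $B\lesssim\Lambda$.

Theorem~\ref{thm:C} now gives $\sup_T\|T\|_{X\to X}\lesssim\Lambda$. For the converse, take $Q_j,f_j,g_j$ as in the definition of $\Lambda$, and let $f,g$ be as in the proof of Lemma~\ref{lem:finite}. Choose $k_j\ge0$ supported in $Q_j$ with $\av{k_j}_{s,Q_j}=1$ and $\av{k_jg_j}_{1,Q_j}=\av{g_j}_{s',Q_j}$, and define
\[
Th:=\Big(\sum_j\av{hf_j/f}_{r,Q_j}^pk_j^p\Big)^{\frac1p}.
\]
By H\"older's inequality, $\av{hf_j/f}_{r,Q_j}\|k_jw\|_p\le[w]_{\mu,\nu}\|hwf_j/f\|_p$. Summing $p$-th powers gives \eqref{eq:T} with $\phi(t)=t$. On the other hand, $\int(Tf)g\ge\sum_j|Q_j|\av{f_j}_{r,Q_j}\av{g_j}_{s',Q_j}$. Hence $\sup_T\|T\|_{X\to X}\ge\Lambda$.
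\end{proof}

\begin{remark}\label{rem:contains}
Apart from the dependence of $C$ on the exponents, Theorem~\ref{thm:A} is the case $q=r_2$ of Theorem~\ref{thm:C}. Indeed, then $W=(Z')^\beta$, $W^{\tr}=Z'$, $\tp=\nu$ and $q_0=r=r_1$, and the first line of \eqref{eq:XW} follows from \eqref{eq:norming}. For any weight $v$,
\[
|Q_j|^{1/q_0}\av{f_j}_{r,Q_j}\av{g_j}_{\tr,Q_j}\le[v]_{\mu,\nu}\|f_jv\|_{p_1}\|g_jv^{-1}\|_\nu.
\]
Summing, and using the weight $v$ from \eqref{eq:v} and \eqref{eq:vbump}, we get $\Lambda\lesssim AB$ with $A,B$ as in Theorem~\ref{thm:A}.

It remains to see that $\|M\|_{X^r\to X^r}\lesssim a:=\|M\|_{Z\to Z}$. This is trivial if $s_1=\infty$, so let $\theta:=r\beta<1$ and $\|f\|_X=1$. By \eqref{eq:factor} and Lemma~\ref{lem:RdF}, $|f|^r\le F^\theta\kappa^{1-\theta}$. Define $\varepsilon$ by $\frac\theta\rho+\frac{1-\theta}\varepsilon=1$. H\"older's inequality gives $M(|f|^r)\le(4aF)^\theta M(\kappa^\varepsilon)^{(1-\theta)/\varepsilon}$. Since $\frac1\varepsilon-1\eqsim\frac1a$, we have $\|M(\kappa^\varepsilon)^{1/\varepsilon}\|_1\lesssim a$, and the claim follows.
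\end{remark}

\section{Optimality}\label{sec:sharp}
Throughout this section $a,b\ge2$, $A:=a^{1/\nu}$ and $B:=b^{1/\mu}$.

\subsection{The spaces}
For $k\in\Z$, let $Q_k$ be the cube centered at the origin with $|Q_k|=2^{-k}$. Put $I_k:=Q_k\setminus Q_{k+1}$ and $u_k:=\av{u}_{2,I_k}$. Define a Banach function space $Z_0$ by
\[
\|u\|_{Z_0}:=\sum_{k\ge0}2^{-k+\frac ka}u_k+\sup_{k<0}2^{-\frac kb}u_k.
\]
Its K\"othe dual satisfies
\[
\|g\|_{Z_0'}\eqsim\sup_{k\ge0}2^{-\frac ka}g_k+\sum_{k<0}2^{-k+\frac kb}g_k.
\]
Let $m:=\min(a,b)$ and $n:=\lfloor\max(a,b)/m\rfloor\ge1$, and define $Z$ by
\[
\|u\|_Z:=\big\|u\ind_{E^c}+m^{-1}u\ind_E\big\|_{Z_0},\qquad
E:=\begin{cases}Q_n&\text{if $a\ge b$,}\\ Q_{-n}\setminus Q_0&\text{if $a<b$.}\end{cases}
\]
Then $\|g\|_{Z'}=\|g\ind_{E^c}+mg\ind_E\|_{Z_0'}$.

\begin{proposition}\label{prop:Z}
We have $\|M\|_{Z\to Z}\lesssim a$ and $\|M\|_{Z'\to Z'}\lesssim b$.
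\end{proposition}

The proof uses the following lemma, in which $Q_\infty:=\varnothing$ and $Q_{-\infty}:=\R^d$.

\begin{lemma}\label{lem:Z0}
For $l\in\{0,1,2,\ldots\}\cup\{\infty\}$ we have
\begin{align*}
\|\ind_{Q_l^c}Mu\|_{Z_0}&\lesssim\|u\|_{Z_0}+\min(a,l)\|u\ind_{Q_0}\|_{Z_0},\\
\|\ind_{Q_{-l}}Mg\|_{Z_0'}&\lesssim(1+\min(b,l))\|g\|_{Z_0'}.
\end{align*}
\end{lemma}
\begin{proof}
Put $H_ku:=\sum_{j\ge k}2^{k-j}u_j$ and $S_ku:=\sup_{j\le k}u_j$. We claim that $(Mu)_k\lesssim H_ku+S_ku$. For the part of $u$ on $I_{k-1}\cup I_k\cup I_{k+1}$, this follows from the $L^2$ bound for $M$. A cube $P$ that meets both $I_k$ and some $I_j$ with $|j-k|\ge2$ lies in a cube $Q_i$ with $i\le k$ and $|Q_i|\lesssim|P|$. Since $\av{u}_{1,Q_i}\le H_iu\le2S_ku+H_ku$, the claim follows.

Let $\|u\|_{Z_0}=1$. For $k<0$ we have $S_ku\le2^{k/b}$ and $H_ku\le2^k(1+\sum_{k\le j<0}2^{-j+j/b})\lesssim2^{k/b}$. Furthermore,
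\begin{align*}
\sum_{k\ge0}2^{-k+\frac ka}S_ku&\le\sum_{k\ge0}2^{-k+\frac ka}\Big(1+\sum_{j=0}^ku_j\Big)\lesssim1,\\
\sum_{0\le k<l}2^{-k+\frac ka}H_ku&=\sum_{j\ge0}2^{-j}u_j\sum_{0\le k<l,\ k\le j}2^{\frac ka}\lesssim\min(a,l)\|u\ind_{Q_0}\|_{Z_0}.
\end{align*}
This proves the first estimate.

Let $\|g\|_{Z_0'}=1$. Then $g_j\lesssim\max(1,2^{j/a})$, so $H_kg+S_kg\lesssim2^{k/a}$ for $k\ge0$. Furthermore,
\begin{align*}
\sum_{k<0}2^{-k+\frac kb}S_kg&\le\sum_{j<0}g_j\sum_{k\ge j}2^{-k+\frac kb}\lesssim1,\\
\sum_{-l\le k<0}2^{-k+\frac kb}H_kg&=\sum_{j}2^{-j}g_j\sum_{-l\le k<0,\ k\le j}2^{\frac kb}\lesssim\min(b,l).
\end{align*}
This proves the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
We have
\[
\|Mu\|_Z\le\|M(u\ind_{E^c})\|_{Z_0}+m^{-1}\|M(u\ind_E)\|_{Z_0}+\|\ind_{E^c}M(u\ind_E)\|_{Z_0}.
\]
By Lemma~\ref{lem:Z0} with $l=\infty$, the first two terms are $\lesssim a\|u\|_Z$. If $a\ge b$, the lemma with $l=n$ bounds the third term by a multiple of $nm\|u\|_Z\le a\|u\|_Z$. If $a<b$, then $E\cap Q_0=\varnothing$, so the third term is $\lesssim m\|u\|_Z=a\|u\|_Z$.

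Similarly, $\|Mg\|_{Z'}\le\|Mg\|_{Z_0'}+m\|\ind_EMg\|_{Z_0'}$. For the last term we use the lemma with $l=0$ if $a\ge b$, and with $l=n$ if $a<b$. In both cases $\|Mg\|_{Z'}\lesssim b\|g\|_{Z_0'}\le b\|g\|_{Z'}$.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $X:=Z^\beta\cdot L^{s_1}$ and $Y:=Z^\beta\cdot L^{s_2}$. By Section~\ref{sec:prelim} and Proposition~\ref{prop:Z}, these spaces have the required properties. Below, $w$ is a weight with $[w]:=[w]_{\mu,\nu}<\infty$. By H\"older's inequality, every function $f$ satisfies
\begin{equation}\label{eq:test}
\|f\ind_{Q_k}\|_{r_1}\|w\ind_{Q_k}\|_\mu\le2^{-k\beta}[w]\,\|fw\|_{p_1}.
\end{equation}

\emph{Step 1: a pair of functions that detects $AB$.} Define
\begin{alignat*}{3}
\eta&:=\frac1n\sum_{k=0}^{n-1}2^k\ind_{I_k},\qquad&f_1&:=(m2^n\ind_{I_n})^\beta(2^n\ind_{I_n})^{\frac1{s_1}}&&\text{if $a\ge b$,}\\
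\eta&:=\ind_{I_0},&f_1&:=(m\ind_E)^\beta\Big(\frac1n\sum_{k=-n}^{-1}2^k\ind_{I_k}\Big)^{\frac1{s_1}}\qquad&&\text{if $a<b$.}
\end{alignat*}
Put $h:=\eta^{1/r_2}$ and $f_2:=\eta^{1/r_1}=\eta^\beta\eta^{1/s_1}$. In both cases $\|\eta\|_1=\frac12$, $1\le\|\eta\|_Z\le2$ and $\|\ind_{\{\eta>0\}}\|_{Z'}\lesssim1$. The displayed factorizations and \eqref{eq:norming} therefore give
\[
\|f_1\|_X+\|f_2\|_X\lesssim1,\qquad\|h\|_Y\gtrsim1.
\]
We claim that
\begin{equation}\label{eq:step1}
\|hw\|_{p_2}\lesssim\frac{[w]}{AB}\|f_1w\|_{p_1}.
\end{equation}
Suppose first that $a\ge b$. Then $AB\eqsim m^\beta n^{1/\nu}$ and $\|f_1\|_{r_1}\eqsim m^\beta$. For $0\le k<n$, \eqref{eq:test} gives
\[
\|hw\ind_{I_k}\|_{p_2}\le\|h\ind_{I_k}\|_{s_2}\|w\ind_{Q_k}\|_\mu\lesssim n^{-\frac1{r_2}}m^{-\beta}[w]\,\|f_1w\|_{p_1}.
\]
Taking the $\ell^{p_2}$ norm in $k$ proves \eqref{eq:step1}.

Now suppose that $a<b$, so that $AB\eqsim m^\beta n^{1/\mu}$. For $-n\le k<0$ we have $\|hw\|_{p_2}\le\|w\ind_{Q_k}\|_\mu$ and $\|f_1\ind_{I_k}\|_{r_1}\eqsim m^\beta n^{-1/s_1}2^{-k\beta}$. Applying \eqref{eq:test} to $f_1\ind_{I_k}$ gives
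\[
m^\beta n^{-\frac1{s_1}}\|hw\|_{p_2}\lesssim[w]\,\|f_1w\ind_{I_k}\|_{p_1}.
\]
Taking the $\ell^{p_1}$ norm in $k$ proves \eqref{eq:step1} again.

If $\alpha\ge0$, then $h=f_2\eta^\alpha$ and H\"older's inequality give in addition
\begin{equation}\label{eq:step1b}
\|hw\|_{p_2}\le\|f_2w\|_{p_1}.
\end{equation}

\emph{Step 2: a function that detects $\max(A,B)$.} On $I_k$, set $u=\kappa=2^{k-2k/a}$ if $k\ge0$, and $u=2^{k/b}$, $\kappa=2^{k+k/b}$ if $k<0$. Then $u\in Z$ and $\kappa\in L^1$, so $f_0:=u^\beta\kappa^{1/s_1}\in X$. We claim that there is a constant $c_0>0$, depending only on the exponents, such that
\begin{equation}\label{eq:step2}
f_0\in L^{p_1}_w\quad\Longrightarrow\quad[w]\ge c_0\max(A,B).
\end{equation}
Let $D:=2^\beta[w]$. Since $|I_k|^\beta\le\|w\ind_{I_k}\|_\mu\|w^{-1}\ind_{I_k}\|_\nu$, we have $w^\mu(I_k)\ge D^{-\mu}w^\mu(Q_k)$ and $w^{-\nu}(I_k)\ge D^{-\nu}w^{-\nu}(Q_k)$. Hence
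\begin{equation}\label{eq:decay}
w^{\mu}(Q_{k+1})\le e^{-D^{-\mu}}w^\mu(Q_k),\qquad w^{-\nu}(Q_{k+1})\le e^{-D^{-\nu}}w^{-\nu}(Q_k).
\end{equation}
Let $f_0\in L^{p_1}_w$. For $k\ge0$,
\[
2^{-\frac{2k}{ar_1}}\eqsim\|f_0\ind_{I_k}\|_{r_1}\le e^{-kD^{-\nu}/\nu}\|w^{-1}\ind_{Q_0}\|_\nu\|f_0w\|_{p_1}.
\]
Letting $k\to\infty$ forces $D^\nu\gtrsim a$. For $k<0$ we have $\|f_0\ind_{I_k}\|_{r_1}\eqsim2^{k/(br_1)}2^{-k\beta}$, so \eqref{eq:decay} and \eqref{eq:test} give
\[
e^{|k|D^{-\mu}/\mu}\|w\ind_{Q_0}\|_\mu\le\|w\ind_{Q_k}\|_\mu\lesssim2^{\frac{|k|}{br_1}}[w]\,\|f_0w\|_{p_1}.
\]
Letting $k\to-\infty$ forces $D^\mu\gtrsim b$. This proves \eqref{eq:step2}.

\emph{Step 3: the map.} Let $f:=f_0/\|f_0\|_X+f_1+f_2$, so that $\|f\|_X\lesssim1$, and let $\Gamma:=\Gamma_{\phi,c_0}(A,B)$. Suppose that $f\in L^{p_1}_w$. By \eqref{eq:step2}, $L:=[w]/c_0\ge\max(A,B)$.

If $\alpha\ge0$, then \eqref{eq:step1} and \eqref{eq:step1b} give $\|hw\|_{p_2}\lesssim\min(1,\frac L{AB})\|fw\|_{p_1}$, while $\Gamma\le\max(1,\frac{AB}L)\phi([w])$. If $\alpha<0$, then \eqref{eq:step1} gives $\|hw\|_{p_2}\lesssim\frac L{AB}\|fw\|_{p_1}$. As $\phi(t)/t$ is increasing in this case, we also have
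\[
\Gamma\le\frac{AB}{\max(A,B)}\phi\big(c_0\max(A,B)\big)\le\frac{AB}L\phi([w]).
\]
So in both cases there is a constant $c_1>0$, depending only on the exponents, with
\[
\|c_1\Gamma hw\|_{p_2}\le\phi([w])\|fw\|_{p_1}.
\]
Define $T(\lambda f):=\lambda c_1\Gamma h$ for scalars $\lambda$, and let $T$ vanish on all other functions. Then \eqref{eq:T} holds, and $\|T\|_{X\to Y}\ge c_1\Gamma\|h\|_Y/\|f\|_X\gtrsim\Gamma$.
\end{proof}

\subsection{Linear operators and general bases}
The condition on $a$ and $b$ in the next result always holds when $p=2$ or $a=b$.

\begin{proposition}\label{prop:linear}
Let $1<p<\infty$, $\mu=p$, $\nu=p'$ and $\gamma\ge1$, and suppose that $(a-b)(A-B)\ge0$. Then there are a Banach function space $X$ with $\|M\|_{X\to X}\lesssim a$ and $\|M\|_{X'\to X'}\lesssim b$, and a positive linear operator $T$ of rank one, such that
\[
\|T\|_{L^p_w\to L^p_w}\lesssim[w]_p^\gamma\quad\text{for all weights $w$},\qquad\|T\|_{X\to X}\gtrsim\min(A,B)\max(A,B)^\gamma.
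\]
\end{proposition}
\begin{proof}
Passing to $X'$ and the adjoint of $T$ exchanges $(a,p)$ with $(b,p')$. We may therefore assume that $a\ge b$ and $A\ge B$. Let $X:=Z$, let $\eta$ be as above, and put
\[
\ell:=\sum_{i\ge0}(i+1)^{\frac{\gamma-1}{p'}}\ind_{I_{n+i}},\qquad Tu:=n^{\frac1{p'}}\Big(\int u\ell\Big)\eta.
\]
Summation by parts and \eqref{eq:decay} give $\|\ell w^{-1}\|_{p'}\lesssim[w]_p^{\gamma-1}\|w^{-1}\ind_{Q_n}\|_{p'}$. For $k<n$ we have $2^k\|w\ind_{I_k}\|_p\|w^{-1}\ind_{Q_n}\|_{p'}\le[w]_p$, and hence $\|\eta w\|_p\|w^{-1}\ind_{Q_n}\|_{p'}\le n^{-1/p'}[w]_p$. Together these prove the weighted bound.

Now let $k:=n+\lceil a\rceil$ and $u:=m2^k\ind_{I_k}$. Then $\|u\|_Z=2^{k/a}\lesssim1$, while $\|Tu\|_Z\gtrsim n^{1/p'}mA^{\gamma-1}\eqsim BA^\gamma$.
\end{proof}

\begin{remark}
The bound \eqref{eq:old} is proved in \cite{Ni23} for arbitrary bases of sets. In that generality our improvement is false, so some geometry has to be used.

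Fix an integer $N\ge2$. Let $\Omega:=\{0,\ldots,N\}\cup\{\ast\}$, where $\ast$ has mass $R$ and the other points have mass $1$. Take the basis consisting of $\Omega$ and the sets $\{k,k+1\}$, $0\le k<N$. The operator $Tf:=f(0)\ind_{\{N\}}$ has norm $w(N)/w(0)\le(2[w]_p)^N$ on $L^p_w(\Omega)$.

Let $X:=L^p_v(\Omega)$ with $v(k)=a^k$ and $v(\ast)=1$. If $R$ is large, averaging over $\Omega$ has norm at most $2$ on $X$ and $X'$. The maximal operator of the basis then has norm $\lesssim a$ on both spaces. However, $\|T\|_{X\to X}=a^N$, which is the order given by \eqref{eq:old}.
\end{remark}

\end{document}
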